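\documentclass[12pt, a4paper]{amsart}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{enumitem}
\usepackage{hyperref}

\title[Absolute solitude via traces and involutions]{Absolutely solitary lattices via traces and involutions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{22E40, 20E18}
\keywords{profinite rigidity, lattices}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}{Conjecture}
\renewcommand{\theconjecture}{\Alph{conjecture}}
\theoremstyle{definition}
\newtheorem*{definition*}{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\bK}{\mathbf{K}}
\newcommand{\bS}{\mathbf{S}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\cO}{\mathcal{O}}
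\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\Spin}{Spin}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\begin{abstract}
We give a short proof of Kammeyer's theorems on which lattices in higher rank simple Lie groups are absolutely profinitely solitary. The negative results all come from one twist by an involution. The positive results, which assume Grothendieck rigidity, come from a direct argument with traces that replaces Spitler's embedding theorem.
\end{abstract}

\maketitle

\section{Introduction}

How much of a higher rank lattice can be recovered from its finite quotients? We consider this question up to commensurability. We write \(\Gamma \approx \Delta\) if two groups have isomorphic finite index subgroups. For finitely generated profinite groups, this is the same as having isomorphic open subgroups~\cite{NS}.

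\begin{definition*}
A lattice \(\Gamma\) is \emph{absolutely solitary} if \(\widehat{\Delta} \approx \widehat{\Gamma}\) implies \(\Delta \approx \Gamma\) for all finitely generated residually finite groups \(\Delta\).
\end{definition*}

Throughout, \(G\) is a connected linear simple Lie group, real or complex, of real rank at least two and of Cartan type
\[ B_n, \ C_n \ (n \ge 2), \quad E_7, \quad E_8, \quad F_4, \quad \text{or} \quad G_2. \]
Specific groups \(G\) are named up to local isomorphism. Kammeyer~\cite{Kam} studied the absolute solitude of lattices in such groups. Some of his results are conditional on one of the following two conjectures, for which see \cite[Problem~2]{PT} and \cite[Section~4]{Lub}. By the \emph{congruence subgroup property} (CSP) we mean finiteness of the congruence kernel.

\begin{conjecture} \label{conj:grothendieck}
If \(\Lambda\) is an arithmetic subgroup of an algebraic group with CSP, then no inclusion of a proper subgroup \(\Delta < \Lambda\) induces an isomorphism \(\widehat{\Delta} \cong \widehat{\Lambda}\).
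\end{conjecture}

\begin{conjecture} \label{conj:f4}
CSP holds for the lattices of \(F_{4(-20)}\).
\end{conjecture}

We sort the results by their conclusion.

\begin{theorem} \label{thm:negative}
A lattice \(\Gamma \le G\) fails to be absolutely solitary in each of the following cases.
\begin{enumerate}[label=(\roman*),leftmargin=9mm]
\item \label{item:cocompact} \(\Gamma\) is cocompact.
\item \label{item:list} \(G\) is \(\Spin(p,q)\) with \(p+q \ge 11\) odd, or \(\Sp(p,q)\) with \(p+q \ge 6\), or one of \(E_{7(7)}\), \(E_{7(-25)}\), \(E_{8(8)}\), \(E_{8(-24)}\).
\item \label{item:f4} \(G\) is \(F_{4(4)}\) and Conjecture~\ref{conj:f4} holds.
\end{enumerate}
\end{theorem}

\begin{theorem} \label{thm:positive}
Assume Conjecture~\ref{conj:grothendieck}. Then all noncocompact lattices in \(\Sp(n,\R)\) with \(n \ge 2\), \(G_{2(2)}\), \(E_8(\C)\), \(F_4(\C)\), and \(G_2(\C)\) are absolutely solitary.
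\end{theorem}

Together these contain Theorems~1--4 of~\cite{Kam}. The noncocompact lattice of type \(E_7\) whose existence is asserted there can be taken to be \(E_7(\Z) \le E_{7(7)}\). Theorem~\ref{thm:negative} is somewhat stronger than the original: it covers all cocompact lattices, and for the noncocompact ones in type \(B_n\) it requires \(n \ge 5\) in place of \(n \ge 14\). We claim no priority for this. Kammeyer--Spitler~\cite{KS} found these bounds for split groups and identified the two real forms of \(E_7\), and Baumann--Kammeyer~\cite{BK} have since carried out a general Galois cohomological classification. Our contribution is the proof.

In all of \cite{Kam, KS, BK}, the passage from an arbitrary group \(\Delta\) to an arithmetic group is delegated to Theorem~7.1 of Spitler's thesis~\cite{Spi}. That theorem rests on an extension to reductive groups of the representation theoretic method of~\cite{BMRS}, and it carries side conditions that have to be removed separately~\cite[Section~4]{KS}. We prove the following version of it from scratch. Here \(\A^f\) is the ring of finite adeles of~\(\Q\).

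\begin{theorem} \label{thm:descent}
Let \(\bS\) be a simply connected semisimple \(\Q\)-group and let \(U = \prod_p U_p\) be a compact open subgroup of \(\bS(\A^f)\). Let \(\Delta \le U\) be a finitely generated subgroup whose inclusion induces an isomorphism \(\widehat{\Delta} \cong U\). Then there are a \(\Q\)-group \(\bS'\) and isomorphisms \(\bS'_{\Q_p} \cong \bS_{\Q_p}\) for all primes~\(p\) which identify \(\bS'(\A^f)\) with \(\bS(\A^f)\), such that \(\Delta \cap \bS'(\Q)\) has finite index in \(\Delta\).
\end{theorem}

Let us describe the two arguments. For Theorem~\ref{thm:descent}, we move any two Zariski dense complex representations of \(\Delta\) in the adjoint group into one \(q\)-adic field. There they extend to \(U\), and differentiation shows that they have the same character. This character is then invariant under \(\Aut(\C)\), hence rational, and linear algebra produces \(\bS'\). Working over \(\Q\) from the start, we need neither superrigidity nor arithmetic equivalence of number fields for this step. For Theorem~\ref{thm:negative}, we describe real forms by elements \(t\) of a compact torus. If \(s^2 = t^2\), then the involution \(st^{-1}\) is a cocycle that exchanges the two real forms and leaves the finite places alone. This one observation replaces the real cohomology tables, the orbit counts, and the pigeonhole argument in~\cite{Kam}.

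Several of these ideas have a history. Extending representations to the profinite completion goes back to \cite[Section~16]{BMS} and \cite{Gro}, and it is central to \cite{BMRS, Spi}. Recovering a rational structure from adjoint traces is due to Vinberg~\cite{Vin}. The twist generalizes Aka's sign change for quadratic forms~\cite{Aka}, and \(t^2\) is the central invariant of~\cite{AT}. The deduction of Theorem~\ref{thm:positive} from Theorem~\ref{thm:descent} follows the outline of \cite{Kam, KS}, including the Brauer group argument in the symplectic case.

\medskip
The proofs of Theorems~\ref{thm:negative} and~\ref{thm:positive} use four classical facts. In them, \(\bH\) is a simply connected absolutely almost simple group of one of the above types over a number field \(k\). Its center \(\mathbf{Z}\) is \(\mu_2\) in types \(B_n\), \(C_n\), \(E_7\) and trivial otherwise, and \(\Aut \bH = \bH/\mathbf{Z}\).

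\begin{enumerate}[label=(F\arabic*),leftmargin=11mm]
\item \label{F:margulis} \emph{Arithmeticity and strong rigidity} \cite[Chapters VII and IX]{Mar}. For a lattice \(\Gamma \le G\) there are \(k\), \(\bH\), and an infinite place \(w\) such that \(\Gamma \approx \bH(\cO_k)\), the group \(\bH(k_w)\) is locally isomorphic to \(G\), and \(\bH(k_v)\) is compact at all other infinite places \(v\). The lattice is cocompact if and only if \(\bH\) is \(k\)-anisotropic. If \(\Gamma\) is commensurable with a lattice in a connected linear semisimple Lie group without compact factors, then that group is locally isomorphic to~\(G\).

\item \label{F:csp} \emph{CSP and strong approximation} \cite[Theorems 7.12, 9.23, 9.24]{PR}. If \(\bH\) has rank at least two at some infinite place, then it has CSP. If \(\bH\) has CSP and is noncompact at some infinite place, then \(\widehat{\Lambda} \to \bH(\A^f_k)\) has finite kernel and open image for every arithmetic subgroup \(\Lambda\).

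\item \label{F:hasse} \emph{Galois cohomology} \cite[Theorems 6.4 and 6.6]{PR}. The set \(H^1(k_v, \bH)\) is trivial at every finite place \(v\), and the map \(H^1(k, \bH) \to \prod_{v \text{ real}} H^1(k_v, \bH)\) is bijective.

\item \label{F:harder} \emph{Isotropy} \cite[Satz 4.3.3]{Har}. A vertex is circled in the Tits index of \(\bH\) over \(k\) if it is circled over every completion of \(k\).
\end{enumerate}

The three theorems are proved in the next three sections. The last of these is independent of the other two and of the above list.

\section{Proof of Theorem~\ref{thm:negative}}

Choose \(k\), \(\bH\), and \(w\) for \(\Gamma\) as in~\ref{F:margulis}. Let \(K\) be the compact simply connected Lie group of the same Cartan type, with center \(Z\) and maximal torus \(T\). Let \(\sigma\) be the complex conjugation of \(K_\C\) that fixes \(K\). For \(t \in T\) with \(t^2 \in Z\), let \(\bK_t\) be the real form of \(K_\C\) with complex conjugation \(\Ad(t) \circ \sigma\). Its Cartan involution is \(\Ad(t)\), so it is compact if and only if \(t \in Z\).

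\begin{lemma} \label{lem:twist}
Let \(v\) be a real place with \(\bH_{k_v} \cong \bK_t\), and let \(s \in T\) satisfy \(s^2 = t^2\). Then there is a \(k\)-form \(\bH'\) of \(\bH\) that is isomorphic to \(\bK_s\) at \(v\) and to \(\bH\) at all other places. Moreover, \(\bH'(\A^f_k) \cong \bH(\A^f_k)\).
\end{lemma}

\begin{proof}
The element \(c = st^{-1} \in T\) satisfies \(c^2 = 1\) and is fixed by \(\Ad(t) \circ \sigma\). Hence it is a cocycle of \(\operatorname{Gal}(\C/\R)\) with values in \(\bK_t\), and twisting by it turns \(\bK_t\) into \(\bK_s\). By~\ref{F:hasse}, there is a class in \(H^1(k,\bH)\) that equals \([c]\) at \(v\) and is trivial at all other places. Let \(\bH'\) be the twist of \(\bH\) by this class.

The isomorphisms from \(\bH\) to \(\bH'\) form a torsor under the connected group \(\bH/\mathbf{Z}\). By Lang's theorem and Hensel's lemma, an integral model of this torsor has an \(\cO_u\)-point for almost all finite places \(u\). So the local isomorphisms can be chosen to match \(\bH(\cO_u)\) with \(\bH'(\cO_u)\) for almost all \(u\), which gives the last assertion.
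\end{proof}

In each case of the theorem we will choose \(v\) and \(s\) such that \(\bK_s\) is noncompact and not isomorphic to \(\bK_t\), and such that \(\bH'\) has CSP. This suffices. Indeed, by~\ref{F:csp} the finitely generated residually finite group \(\Lambda = \bH'(\cO_k)\) then satisfies \(\widehat{\Lambda} \approx \widehat{\Gamma}\). Up to commensurability, \(\Lambda\) is a lattice in \(\bK_s(\R)\) if \(v = w\), and in \(\bH(k_w) \times \bK_s(\R)\) if \(v \neq w\). Neither group is locally isomorphic to \(G\), so \(\Lambda \not\approx \Gamma\) by~\ref{F:margulis}.

\medskip
Suppose first that \(\Gamma\) is cocompact. Then \(\bH\) is compact at some real place~\(v\). For in each of our types, one vertex is circled in all \(p\)-adic indices and in all noncompact real indices \cite[Table~II]{Tits}. In Bourbaki's numbering, it is \(\alpha_2\) in type \(C_n\), \(\alpha_4\) in type \(F_4\), and \(\alpha_1\) otherwise. So without a compact place, \(\bH\) would be isotropic by~\ref{F:harder}.

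At this place \(v\) we take \(t = 1\). The torus \(T\) has at least four elements of square one while \(|Z| \le 2\), so we can take for \(s\) a noncentral involution. Since \(v \neq w\), the group \(\bH'\) still has rank at least two at \(w\), and thus has CSP. This proves~\ref{item:cocompact}.

\medskip
For~\ref{item:list} and~\ref{item:f4} we take \(v = w\). In the first four of the following cases, \(\bK_s\) has rank at least two, so \(\bH'\) has CSP by~\ref{F:csp}.

\begin{itemize}[leftmargin=6mm]
\item \emph{Type \(B_n\), \(n \ge 5\).} For even \(q\), the element \(e_1 \cdots e_q \in \Spin(2n+1)\) of the Clifford algebra defines \(\Spin(2n+1-q,q)\) and has square \((-1)^{q/2}\). Distinct even \(q\) give nonisomorphic groups, and higher rank means \(2 \le q \le 2n-2\). As \(n \ge 5\), one of \(q \pm 4\) lies in this range whenever \(q\) does.

\item \emph{Type \(C_n\), \(n \ge 6\).} The forms \(\Sp(p,q)\) are defined by the diagonal matrices in \(\Sp(n)\) with entries \(\pm 1\), all of which have square one. At least one of \(\Sp(n-2,2)\) and \(\Sp(n-3,3)\) differs from~\(G\).

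\item \emph{Type \(E_7\).} Let \(\omega_j^\vee\) be the fundamental coweights. The centralizers of \(\exp(\pi i \omega_2^\vee)\) and \(\exp(\pi i \omega_7^\vee)\) in \(K\) have Lie algebras \(\mathfrak{su}(8)\) and \(\mathfrak{e}_6 \oplus \R\), so these elements define \(E_{7(7)}\) and \(E_{7(-25)}\). Neither coweight lies in the coroot lattice, so both squares equal the nontrivial element of \(Z\).

\item \emph{Type \(E_8\).} All automorphisms of \(K\) are inner and \(Z\) is trivial. So both \(E_{8(8)}\) and \(E_{8(-24)}\) are defined by elements of square one.

\item \emph{Type \(F_4\).} For the same reason, \(F_{4(4)}\) and \(F_{4(-20)}\) are defined by elements of square one. Here CSP for \(\bH'\) is Conjecture~\ref{conj:f4}.
\end{itemize}
This completes the proof. \qed

\section{Proof of Theorem~\ref{thm:positive}}

Let \(\Gamma\) be a noncocompact lattice in one of the listed groups and choose \(k\) and \(\bH\) as in~\ref{F:margulis}. Being isotropic, \(\bH\) has no compact place, so \(k\) has only one infinite place. Hence \(k = \Q\) if \(G\) is real, and \(k\) is imaginary quadratic if \(G\) is complex. Put \(\bS = \Res_{k/\Q} \bH\).

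Let \(\Delta\) be finitely generated and residually finite with \(\widehat{\Delta} \approx \widehat{\Gamma}\). By~\ref{F:csp}, after passing to a finite index subgroup of \(\Delta\), we can identify \(\widehat{\Delta}\) with a compact open subgroup \(\prod_p U_p\) of \(\bS(\A^f)\). Let \(\bS'\) be given by Theorem~\ref{thm:descent}. Passing to a finite index subgroup once more, we have \(\Delta \le \bS'(\Q)\), and the closure \(V\) of \(\Delta\) in \(\bS'(\A^f)\) is a compact open subgroup equal to \(\widehat{\Delta}\). The arithmetic group \(\Lambda = \bS'(\Q) \cap V\) contains the infinite group \(\Delta\), so \(\bS'(\R)\) is noncompact. We claim that \(\bS' \cong \bS\).

\begin{itemize}[leftmargin=6mm]
\item Let \(G\) be complex. Over \(\overline{\Q}\), the group \(\bS'\) has two simple factors, both of the type of \(\bH\). So \(\bS' = \Res_{l/\Q} \bH'\) for a quadratic \'etale algebra \(l\), which is determined by the Galois action on these factors. The local isomorphisms give \(l \otimes \Q_p \cong k \otimes \Q_p\) for all \(p\). A rational number that is a square in every \(\Q_p\) is a square, so \(l \cong k\). The \(k\)-forms of \(\bH\) are classified by \(H^1(k, \Aut \bH) = H^1(k,\bH)\), which is trivial by~\ref{F:hasse}. Thus \(\bH' \cong \bH\).

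\item Let \(G = G_{2(2)}\). Again \(\Aut \bH = \bH\), so by~\ref{F:hasse} a \(\Q\)-form of \(\bH\) is determined by its real form. Type \(G_2\) has only one noncompact real form.

\item Let \(G = \Sp(n,\R)\). The class \(\xi \in H^1(\Q, \bH/\mu_2)\) of \(\bS'\) is trivial at all primes, hence so is its image in \(H^2(\Q,\mu_2) \subset \operatorname{Br}(\Q)\). This image vanishes by the Albert--Brauer--Hasse--Noether theorem, as \(\Q\) has only one further place. So \(\xi\) comes from \(H^1(\Q,\bH) \cong H^1(\R,\bH)\). The latter set is trivial because all real symplectic forms of dimension \(2n\) are isomorphic.
\end{itemize}

The claim shows that \(\Lambda\) is an arithmetic subgroup of \(\bH\). So \(\Lambda \approx \Gamma\), and \(\widehat{\Lambda} \to V\) has finite kernel. The composite \(\widehat{\Delta} \to \widehat{\Lambda} \to V\) is an isomorphism. Therefore \(\widehat{\Delta}\) maps isomorphically onto a closed subgroup \(W \le \widehat{\Lambda}\) of finite index. The arithmetic group \(\Lambda_0 = \Lambda \cap W\) contains \(\Delta\) and has profinite completion \(W\). Conjecture~\ref{conj:grothendieck} now gives \(\Delta = \Lambda_0 \approx \Gamma\). \qed

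\section{Proof of Theorem~\ref{thm:descent}}

Let \(\fs\) be the Lie algebra of \(\bS\) and let \(\bG = \Ad \bS \subset \GL(\fs)\) be the adjoint group. We identify its Lie algebra with \(\fs\) and fix a basis of \(\fs\). For \(u \in U\), we write \(u_p \in U_p\) for the \(p\)-component. The image of \(\Delta\) in \(U_p\) is dense and \(U_p\) is open in \(\bS(\Q_p)\). So for each prime \(p\), the representation
\[ \Ad_p \colon \Delta \longrightarrow \bG(\Q_p), \qquad \delta \longmapsto \Ad(\delta_p), \]
has Zariski dense image.

We use Cassels' embedding theorem~\cite{Cas}, whose proof is elementary: if \(F\) is a finitely generated field of characteristic zero and \(X \subset F\) is finite, then for some prime \(q\) there is an embedding \(F \to \Q_q\) that takes \(X\) into \(\Z_q\).

\begin{lemma} \label{lem:character}
Any two homomorphisms \(\rho_1, \rho_2 \colon \Delta \to \bG(\C)\) with Zariski dense image satisfy \(\tr \rho_1 = \tr \rho_2\).
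\end{lemma}

\begin{proof}
Take a finite symmetric generating set of \(\Delta\). Let \(X\) be the set of matrix entries of its images under both \(\rho_1\) and \(\rho_2\), and apply Cassels' theorem to \(F = \Q(X)\). Through the resulting embedding, both \(\rho_i\) become homomorphisms to the profinite group \(\bG(\Z_q)\), still with Zariski dense image. They extend continuously to \(\widehat{\Delta} = U\). It thus suffices to show that every continuous \(\rho \colon U \to \bG(\Z_q)\) with Zariski dense image satisfies \(\tr \rho(u) = \tr \Ad(u_q)\).

For \(p \neq q\), the group \(U_p\) is virtually pro-\(p\) and \(\bG(\Z_q)\) is virtually pro-\(q\), so \(\rho(U_p)\) is finite. It is normalized by the Zariski dense subgroup \(\rho(U)\), hence normal in \(\bG\). As \(\bG\) is connected and adjoint, \(\rho(U_p)\) is trivial. By continuity, \(\rho\) factors through \(U_q\).

A continuous homomorphism of \(q\)-adic Lie groups is analytic \cite[Part~II, Chapter~V, \S 9]{Ser}. The differential of \(\rho\) is an endomorphism \(\theta\) of \(\fs \otimes \Q_q\) with
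\[ \theta \circ \Ad(u_q) = \rho(u) \circ \theta \qquad (u \in U). \]
The image of \(\theta\) is stable under \(\rho(U)\), hence under \(\bG\). So it is the Lie algebra of a normal \(\Q_q\)-subgroup \(\mathbf{N}\) of \(\bG\). The induced map \(U_q \to (\bG/\mathbf{N})(\Q_q)\) has zero differential and therefore finite image. This image is Zariski dense in a connected group, which forces \(\mathbf{N} = \bG\). So \(\theta\) is invertible and conjugates \(\Ad(u_q)\) to \(\rho(u)\).
\end{proof}

Apply the lemma to the representations \(\iota \circ \Ad_p\), where \(p\) is any prime and \(\iota \colon \Q_p \to \C\) is any field embedding. It says that for \(\delta \in \Delta\), the complex number \(\iota(\tr \Ad_p \delta)\) depends neither on \(p\) nor on \(\iota\). In particular, it is fixed by \(\Aut(\C)\), so it is rational. In other words, the adele \(\tr \Ad \delta\) lies in the diagonal copy of \(\Q\):
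\begin{equation} \label{eq:rational}
\tr \Ad \delta \in \Q \subset \A^f \qquad \text{for all } \delta \in \Delta.
\end{equation}

Let \(A \subset \operatorname{End}(\fs)\) be the linear span of \(\bG\). It is a semisimple \(\Q\)-algebra because \(\bG\) acts completely reducibly, so the form \(\tr(xy)\) is nondegenerate on \(A\). By Zariski density, there are elements \(b_1, \dots, b_m\) of \(\Ad \Delta \subset A \otimes \A^f\) whose components at one fixed prime \(p\) form a basis of \(A \otimes \Q_p\). Their Gram matrix \(E = (\tr b_i b_j)\) is rational by~\eqref{eq:rational} and invertible at \(p\), so \(E \in \GL_m(\Q)\).

Let \(D\) be the Gram matrix of a \(\Q\)-basis of \(A\), and let \(P\) be the adelic matrix that expresses the \(b_i\) in this basis. Then \(E = P^\top D P\), so \(\det P\) is a unit and the \(b_i\) form an \(\A^f\)-basis of \(A \otimes \A^f\). For \(\delta \in \Delta\), the coordinate vector of \(\Ad \delta\) in this basis is \(E^{-1} (\tr(b_j \Ad \delta))_j\), which is rational by~\eqref{eq:rational}. Hence the \(\Q\)-span of the group \(\Ad \Delta\) is a \(\Q\)-algebra \(B\) with basis \(b_1, \dots, b_m\), and
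\begin{equation} \label{eq:form}
B \otimes \A^f = A \otimes \A^f.
\end{equation}

Let \(\bG'\) be the Zariski closure of \(\Ad \Delta\) in the \(\Q\)-group of units of \(B\). Forming the Zariski closure of a set of rational points commutes with field extension. So \(\bG'_{\Q_p} = \bG_{\Q_p}\) inside the unit group of \(B \otimes \Q_p = A \otimes \Q_p\), for every \(p\). By~\eqref{eq:form}, also \(\bG'(\Z_p) = \bG(\Z_p)\) for almost all \(p\).

Let \(\bS' \to \bG'\) be the simply connected cover. The equalities \(\bG'_{\Q_p} = \bG_{\Q_p}\) lift to isomorphisms \(\bS'_{\Q_p} \cong \bS_{\Q_p}\). The two covering maps are finite morphisms, so for almost all \(p\) both \(\bS'(\Z_p)\) and \(\bS(\Z_p)\) are the full preimage of \(\bG(\Z_p)\) in \(\bS(\Q_p)\). Thus \(\bS'(\A^f) = \bS(\A^f)\).

Finally, let \(e\) be the order of the center of \(\bS'\). The maps \(x \mapsto x^e\) and \((x,y) \mapsto [x,y]\) on \(\bS'\) factor through \(\Q\)-morphisms \(\bG' \to \bS'\) and \(\bG' \times \bG' \to \bS'\). Since \(\Ad \Delta \subset \bG'(\Q)\), all \(e\)-th powers and all commutators of elements of \(\Delta\) lie in \(\bS'(\Q)\). They generate a subgroup of finite index because \(\Delta\) is finitely generated. \qed

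\end{document}
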